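\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcounter{proofstep}
\newcommand{\step}{\refstepcounter{proofstep}\medskip\textit{Step \arabic{proofstep}.} }
\AtBeginEnvironment{proof}{\setcounter{proofstep}{0}}
\newcounter{paragraphcount}[section]
\newcommand{\titledparagraph}[1]{\bigskip\noindent\refstepcounter{paragraphcount}\textbf{\thesection.\theparagraphcount.\ #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
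\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\MWH}{\mathrm{MW}^{\mathrm{hol}}}
\newcommand{\triv}{\mathrm{Triv}}
\newcommand{\ver}{\mathrm{Vert}}
\newcommand{\nul}{\mathrm{Null}}
\newcommand{\trans}{\mathrm{Trans}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\avg}{\operatorname{avg}}

\title{The Smooth Shioda--Tate Isomorphism in Every Genus and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morariu identified the smooth Mordell--Weil group of a relatively minimal elliptic surface, having a section and a singular fiber, with the quotient of its second cohomology by the trivial lattice. We prove such an isomorphism for every locally K\"ahler fibration over a curve. The fibers may have any genus or dimension, multiple fibers are allowed, and neither a section nor minimality is needed. For compact K\"ahler manifolds fibered over a base of any dimension, we find the exact obstruction to the isomorphism. It vanishes when there is a rational section, and it is nonzero for an explicit projective threefold. We also classify, by their cohomology classes, the smooth sections of every relatively minimal torus fibration, in all dimensions of base and fiber.
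\end{abstract}

\section{Introduction}
We state the results first and define their terms in \S1.1. Let $\pi\colon X\to B$ be a fibration of complex manifolds with smooth fiber $F$ of dimension $d$. Let $N$ be the N\'eron model of the family of tori $\Pic^0(X_b)$. The \textit{smooth Mordell--Weil group} of $\pi$ is
\[
\MW(\pi)=\pi_0(\{\text{smooth sections of }N\}).
\]
For a relatively minimal elliptic surface with a section, these are the smooth sections of $\pi$ itself. In that case, with a closed base and at least one singular fiber, Morariu \cite[Theorem 1.1]{Mor2} proved that $\MW(\pi)\cong H^2(X;\Z)/\triv(\pi)$. Our main theorem removes these hypotheses and determines what remains true over a base of higher dimension.

\begin{theorem}[\textbf{Smooth Shioda--Tate}]\label{thm:main}
Let $\pi\colon X\to B$ be a fibration.
\begin{enumerate}[$(i)$]
\item If $B$ is a curve, there is a natural isomorphism
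\[
\Phi\colon H^2(X;\Z)^F/\ver(\pi)\xrightarrow{\ \cong\ }\MW(\pi).
\]
\item Let $X$ be compact K\"ahler and $B$ of any dimension. Let $e$ be the least positive degree on $F$ of a class in $H^{2d}(X;\Z)$. There is an exact sequence
\[
0\to H^2(X;\Z)^F/\ver(\pi)\xrightarrow{\ \Phi\ }\MW(\pi)\xrightarrow{\ \beta\ }H^2(B^\circ;\Q/\Z)\big/\im H^2(B;\Q)
\]
with $e\beta=0$. In particular, $\Phi$ is an isomorphism if $\pi$ has a smooth or a meromorphic section.
\item There is a genus one fibration of a projective threefold over a surface for which $\Phi$ is not surjective.
\end{enumerate}
\end{theorem}

The map $\Phi$ sends the class of a line bundle $L$ to the isotopy class of $b\mapsto L|_{X_b}$ (Lemma~\ref{lem:bundle}). Suppose that $X$ is a surface with a smooth section $\sigma_0$, and put $\triv(\pi)=\ver(\pi)+\Z[\sigma_0]$. Then $(i)$ reads $\MW(\pi)\cong H^2(X;\Z)/\triv(\pi)$, for fibers of every genus. Part $(ii)$ computes the smooth Mordell--Weil group of any abelian variety over a complex function field: take for $X$ a smooth projective model of the dual abelian variety. We do not determine the image of $\beta$ in general.

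When $\dim B\ge2$, the N\'eron model is taken outside a set of codimension two, so its sections are the smooth analog of rational sections. The second theorem concerns everywhere defined sections of $\pi$ itself.

\begin{theorem}[\textbf{Sections of torus fibrations}]\label{thm:sections}
Let $\pi\colon X\to B$ be a relatively minimal torus fibration, with base and fibers of any dimension. Taking the class $[\sigma]\in H^{2d}(X;\Z)$ dual to $\sigma(B)$ gives a bijection
\[
\pi_0(\{\text{smooth sections of }\pi\})\xrightarrow{\ \cong\ }\{\text{section classes}\}/\nul(\pi).
\]
In particular, two smooth sections are isotopic if and only if they are homologous. If $d=1$, then $\nul(\pi)$ can be replaced by $\pi^*H^2(B;\Z)$.
\end{theorem}

Neither compactness nor flatness is assumed. Minimality cannot be dropped (Example~\ref{ex:blowup}). The theorem also decides when a section exists.

\begin{corollary}[\textbf{Existence of smooth sections}]\label{cor:exist}
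Suppose in addition that all fibers have dimension $d$. Then $\pi$ has a smooth section if and only if some class in $H^{2d}(X;\Z)$ has degree $1$ on $F$ and nonnegative degree on every irreducible component of every fiber. If all fibers are irreducible, the first condition suffices.
\end{corollary}

\begin{corollary}[\textbf{Smooth versus holomorphic}]\label{cor:hol}
Let $\pi\colon X\to B$ be a fibration of projective manifolds. Every element of $\MW(\pi)$ comes from a rational section of $N$ if and only if every holomorphic $2$-form on $X$ that restricts to zero on $F$ is pulled back from $B$. For a surface, the condition is $p_g(X)=0$.
\end{corollary}

\titledparagraph{Main Objects.}
A \textit{fibration} is a proper surjective holomorphic map $\pi\colon X\to B$ with connected fibers between connected complex manifolds, with $0<\dim B<\dim X$, such that each point of $B$ has a neighborhood with K\"ahler preimage. The last condition is automatic for surfaces, because disks transverse to the components of a fiber form a relatively ample divisor near that fiber.

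Let $\Delta\subset B$ be the set of critical values. Put $B^\circ=B-\Delta$ and $X^\circ=\pi^{-1}(B^\circ)$. The group $H^2(X;\Z)^F$ is the kernel of restriction to $H^2(F;\Z)$. Its subgroup $\ver(\pi)$ is generated by $\pi^*H^2(B;\Z)$ and the classes of divisors supported on $\pi^{-1}(\Delta)$.

Let $J\to B^\circ$ be the family of tori $\Pic^0(X_b)$. Remove from $B$ an analytic subset of codimension at least two, contained in $\Delta$, so that in the remaining set $B^*$ the discriminant is a smooth hypersurface. For a curve, $B^*=B$. The N\'eron model $N\to B^*$ extends $J$ and is recalled in \S\ref{sec:neron}. An \textit{isotopy} is a smooth one-parameter family, and $\pi_0$ denotes the set of isotopy classes.

A \textit{torus fibration} is a fibration whose smooth fibers are complex tori. It is \textit{relatively minimal} if, locally over $B$, some positive power of $K_X$ is trivial. For surfaces this is the usual notion, by the canonical bundle formula. It also holds whenever $K_X$ is torsion, for example for Lagrangian fibrations.

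Let $X^\#$ be the open set on which $\pi$ is a submersion. Every smooth section lies in $X^\#$. A point $x\in X_b^\#=X_b\cap X^\#$ is a smooth point of $X_b$, so it has a class $[x]\in H^{2d}(X_b;\Z)$. We call $\alpha\in H^{2d}(X;\Z)$ a \textit{section class} if its restriction to each fiber $X_b$ is $[x]$ for some $x\in X_b^\#$. The group $\nul(\pi)$ consists of the classes in $H^{2d}(X;\Z)$ that vanish on every fiber and whose Leray class in $H^1(B^\circ,R^{2d-1}\pi_*\Z)$ is zero (see \S\ref{sec:leray}).

\begin{ex}[\textbf{A genus three fibration}]
Blow up the four base points of a general pencil of hyperplane sections on a quartic surface of Picard number one. The fibers are irreducible, the exceptional curves are sections, and $b_2(X)=26$. The trivial lattice is unimodular of rank $2$, so $\MW(\pi)\cong\Z^{24}$. The holomorphic Mordell--Weil group has rank $3$.
\end{ex}

\begin{ex}[\textbf{Multiple fibers}]
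Let $X$ be an Enriques surface with a genus one fibration whose fibers are irreducible. The group $\ver(\pi)$ is generated by the two half-fibers, whose difference is the nonzero torsion class. Modulo torsion, a half-fiber is a primitive isotropic vector in $U\oplus E_8(-1)$. Thus $\MW(\pi)\cong\Z^8$.
\end{ex}

\titledparagraph{Proof Strategy.}
No classification of singular fibers enters the proofs of Theorems~\ref{thm:main} and~\ref{thm:sections}. Let $V=R^1\pi_*\Z|_{B^\circ}$.

\medskip\textit{Step 1. Describe $\MW(\pi)$ over $B^\circ$.} A partition of unity identifies it with the classes in $H^1(B^\circ,V)$ that are torsion near each point of $\Delta\cap B^*$.

\medskip\textit{Step 2. Describe $H^2(X;\Z)$ near a singular fiber.} Over a disk, a class that vanishes on $F$ extends across the central fiber exactly when it is torsion. Together with Step 1, this settles the case of a curve. Higher-dimensional bases also require the decomposition theorem.

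\medskip\textit{Step 3. Treat torus fibrations.} An $L^2$ estimate extends translation vector fields over all singular fibers. A section class then selects one component of each $X_b^\#$, and it assembles the universal covers of these components into an affine bundle over $B$. The sections of this bundle give one isotopy class of sections of $\pi$.

\titledparagraph{$\MW(\pi)$ as a Group of Mapping Classes.}
For a genus one fibration of a surface, Farb and Looijenga \cite{FL} consider the group $\trans(\pi)$ of diffeomorphisms that restrict to a translation on each smooth fiber. We compute its components with no section and with multiple fibers allowed.

\begin{corollary}[\textbf{Fiberwise translations}]\label{cor:trans}
For every relatively minimal genus one fibration $\pi\colon X\to B$ of a complex surface,
\[
\pi_0(\trans(\pi))\cong H^2(X;\Z)^F/\ver(\pi).
\]
\end{corollary}

\begin{corollary}[\textbf{Nielsen realization}]\label{cor:nielsen}
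For every fibration, $\MW(\pi)$ lifts to a group of smooth sections of $N$. Any such lift takes torsion elements to holomorphic sections. In the setting of Corollary~\ref{cor:trans}, the group $\pi_0(\trans(\pi))$ lifts to $\trans(\pi)$, and its torsion elements then act holomorphically.
\end{corollary}

\titledparagraph{Related Work.}
The smooth Mordell--Weil group is due to Farb and Looijenga \cite{FL}, who computed it for nodal genus one fibrations over $\p^1$. Morariu \cite{Mor1,Mor2} treated all Kodaira fibers in the presence of a section. Corollaries~\ref{cor:hol} and~\ref{cor:nielsen} extend \cite[Corollary 1.2]{Mor2} and the realization theorem of that paper. From these papers we take the exponential sequence and the plan of first deleting the singular fibers. For the Lefschetz fibration of a pencil, Smith \cite[\S4]{Smi} had related homotopy classes of sections of relative Picard fibrations to second homology.

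The description of a N\'eron model by line bundles modulo vertical divisors goes back to Raynaud \cite[\S9.5]{BLR}. Cohomology classes of holomorphic sections are the subject of the theory of normal functions \cite{Zuc,CZ,GGK}. Holomorphic Shioda--Tate formulas in higher dimension are in \cite{Waz,Ogu}.

For Lagrangian fibrations with reduced irreducible fibers, Abasheva and Rogov \cite[\S6]{AR} defined an obstruction class to smooth sections. Bogomolov, Kamenova and Verbitsky \cite{BKV} obtain a meromorphic section after a deformation, if the fiber class is primitive and the fibers are reduced in codimension one. Koll\'ar \cite{Kol2} uses a class of degree one to construct a twist of an abelian fibration that has a rational section. Our choice of fiber components by such a class is as in his paper. Theorem~\ref{thm:sections} produces sections of the untwisted fibration, and it answers a case of his question about the topology of the twist (Remark~\ref{rem:twist}). Proposition~\ref{prop:action} is a K\"ahler counterpart of results of Koll\'ar \cite{Kol1} and Kim \cite{Kim} on actions of N\'eron models.

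\titledparagraph{Outline.}
Section~\ref{sec:background} fixes notation and recalls N\'eron models. Section~\ref{sec:circ} compares sections over $B^*$ and over $B^\circ$, and Section~\ref{sec:disk} treats fibrations over a disk. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:sections} in Section~\ref{sec:torus}. The corollaries are deduced in Section~\ref{sec:apps}.

\section{Background on Fibrations}\label{sec:background}

\noindent\textbf{Notation and Conventions:} Coefficients are in $\Z$ unless indicated. For $U\subset B$ we write $X_U=\pi^{-1}(U)$ and $U^\circ=U\cap B^\circ$. The inclusion of $B^\circ$ is denoted $j$. We regard $V_b$ as a lattice in $H^1(X_b,\cO)$, so that $J_b=H^1(X_b,\cO)/V_b$.

A \textit{small polydisk} at a point of $\Delta\cap B^*$ is a neighborhood $U=D\times D'$ with coordinates $(t,y)$, in which $\Delta=\{t=0\}$, and such that $X_U$ is K\"ahler. If $T$ is the monodromy around $t=0$, then $H^0(U^\circ,V)=V^T$ and $H^1(U^\circ,V)=V_b/(T-1)V_b$. By Sard's theorem, the preimage of $D\times\{y\}$ is a manifold for almost every $y$. We call the resulting fibration over $D$ a \textit{slice}.

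\subsection{Leray Classes}\label{sec:leray}
Let $p\colon Z\to Y$ be a proper map of locally compact spaces, and let $\gamma\in H^k(Z)$ vanish on every fiber. The Leray spectral sequence assigns to $\gamma$ its \textit{Leray class}
\[
\ell(\gamma)\in H^1(Y,R^{k-1}p_*\Z),
\]
compatibly with base change. If $k=2$ and the fibers are connected, then $\ker\ell=p^*H^2(Y)$. For the bundle $X^\circ\to B^\circ$ we have the exact sequence
\begin{equation}\label{eq:leray}
H^2(B^\circ)\xrightarrow{\ \pi^*\ }H^2(X^\circ)^F\xrightarrow{\ \ell\ }H^1(B^\circ,V)\xrightarrow{\ d_2\ }H^3(B^\circ).
\end{equation}
Suppose a smooth line bundle $L$ has frames $e_i$ over the preimages of open sets $U_i$, with $e_k=g_{ik}e_i$. Then $\ell(c_1(L))$ is represented by the cocycle of homotopy classes $[g_{ik}]\in H^1(X_{U_i\cap U_k})$. We normalize the sign of $\ell$ by this rule.

\subsection{Extending Classes across Analytic Sets}
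\begin{lemma}\label{lem:purity}
Let $Z$ be a nowhere dense closed analytic subset of a complex manifold $M$. Then $H^2(M,M-Z)$ is the group of divisors supported on $Z$, and $H^3(M,M-Z)$ is torsion-free. In particular, a class in $H^2(M-Z)$ extends to $M$ if some nonzero multiple of it does.
\end{lemma}
\begin{proof}
Let $S\subset Z$ be the set of points where $Z$ is not a smooth hypersurface. It has complex codimension at least two, so $H^k(M,M-S)=0$ for $k\le3$. The sequence of the triple $(M,M-S,M-Z)$ and the Thom isomorphism give $H^2(M,M-Z)\cong H^0(Z-S)$ and $H^3(M,M-Z)\hookrightarrow H^1(Z-S)$. The last group is torsion-free.
\end{proof}

\subsection{N\'eron Models}\label{sec:neron}
We use only the following properties of $N$. It is a Hausdorff complex manifold with a submersion to $B^*$ that makes it a holomorphic family of commutative complex Lie groups, and:
\begin{enumerate}[(N1)]
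\item its restriction to $B^\circ$ is $J$;
\item every fiber has finitely many components;
\item for every open $U\subset B^*$, each holomorphic section of $J$ over $U^\circ$ of finite order extends to a holomorphic section of $N$ over $U$.
\end{enumerate}
Proposition~\ref{prop:restrict} will show that $\MW(\pi)$ is the same for all such $N$ and all choices of $B^*$.

In the algebraic setting the classical N\'eron model has these properties; see \cite{BLR} and, for higher-dimensional bases, \cite[\S21]{Kol2}. So does the smooth locus of a relatively minimal elliptic surface with a holomorphic section \cite[Theorem 9.1]{Kod}. In both cases (N3) holds because torsion sections are algebraic over the local function field. A smooth zero-section of an elliptic surface can be made holomorphic near $\Delta$, and it then identifies $X^\#$ smoothly with such an $N$. Hence our $\MW(\pi)$ agrees with that of \cite{Mor2}.

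For the general K\"ahler case we recall the usual construction (compare \cite{Zuc,GGK}).

\begin{proposition}\label{prop:neron}
Every fibration has a N\'eron model in the above sense.
\end{proposition}
\begin{proof}
The construction is canonical, so we work on a small polydisk $U$, where a K\"ahler class polarizes $V_\R$. We use the monodromy theorem, the nilpotent orbit theorem and the limit mixed Hodge structure \cite{Sch}; see \cite{CKS} for real polarizations. They give the following.

There is an $m$ with $T^m=1+A$ and $A^2=0$. On the cover $t=u^m$, put $z=\log(u)/2\pi i$. The bundle with fibers $H^1(X_b,\cO)$ extends over $u=0$ to a bundle $\fn'$. It is a quotient $p$ of the trivial bundle with fiber $V_b\otimes\C$, and the flat section through $v\in V_b$ is $p(v+zAv)$. At $u=0$, the Hodge subspace $F^1=\ker p$ and the filtration $\im A\subset\ker A$ form a mixed Hodge structure with weights $0,1,2$, whose weight $0$ part has type $(0,0)$. Consequently, at $u=0$,
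\begin{equation}\label{eq:inj}
p\text{ is injective on }(\ker A)_\R\oplus i\,(\im A)_\R .
\end{equation}
The $\Z/m$-invariant sections of $\fn'$ are the sections of a vector bundle $\fn$ on $U$, the Hodge quotient of Deligne's canonical extension. Elements of $V^T$ are sections of $\fn$. By \eqref{eq:inj}, $V^T_\R$ injects into each fiber of $\fn$.

\step \textit{If lattice vectors $\xi_k\in V_{b_k}$, with $b_k\in U^\circ$, converge to a point of $\fn$ over $\Delta$, then a subsequence consists of values of one element of $V^T$.}
Write the image of $\xi_k$ in $\fn'$ as $p(v_k+z_kAv_k)$, with $v_k$ integral and $0\le\operatorname{Re}z_k<1$. Decompose $v_k=a_k+c_k$, with $a_k\in(\ker A)_\R$ and $c_k$ in a fixed real complement. By \eqref{eq:inj} there are constants $\varepsilon,C>0$ such that, for large $k$,
\[
|p(v_k+z_kAv_k)|\ge\varepsilon\big(|a_k|+|c_k|\operatorname{Im}z_k\big)-C|c_k|.
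\]
Since $\operatorname{Im}z_k\to\infty$, the $a_k$ are bounded and $c_k\to0$. So along a subsequence $v_k$ equals a fixed $v\in\ker A$. The limit $p(v)$ comes from $\fn$, so it is fixed by $\Z/m$. As $p$ is equivariant and injective on $(\ker A)_\R$, we get $Tv=v$.

\step \textit{Gluing.}
By Step 1, the lattices $V_b$ together with the values of $V^T$ form a closed submanifold of $\fn$ that is \'etale over $U$. The quotient $N^0$ of $\fn$ by it is a Hausdorff family of connected groups. The torsion sections of $J$ over $U^\circ$, modulo $\exp(V^T_\Q)$, form the finite group $H^1(U^\circ,V)_{\mathrm{tor}}$. Take one copy of $N^0$ for each coset, and glue these copies along $J$ by translation by representatives. The result is a family of groups satisfying (N1)--(N3).

If it were not Hausdorff, some torsion section $\tau\notin\exp(V_\Q^T)$ would have values $\tau(b_k)$ converging in $N^0$ to a point over $\Delta$. Lift these values to a convergent sequence in $\fn$, multiply by the order of $\tau$, and apply Step 1. Then $\tau$ agrees with an element of $\exp(V^T_\Q)$ at one point, hence everywhere. This is a contradiction.
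\end{proof}

From now on $N$ is any model satisfying (N1)--(N3), and $\fn$ is its bundle of Lie algebras. The map $\exp\colon\fn\to N$ is a local biholomorphism onto the union of the identity components.

\begin{lemma}\label{lem:neron}
\begin{enumerate}[$(i)$]
\item Near any point of $B^*$, each smooth (respectively holomorphic) section of $N$ has a positive multiple of the form $\exp(w)$, with $w$ a smooth (respectively holomorphic) section of $\fn$.
\item For open $U\subset B^*$, each section of $V_\Q$ over $U^\circ$ extends to a holomorphic section of $\fn$ over $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, multiply by the number $m$ of components of the fiber at the given point.

For $(ii)$, work on a small polydisk, and let $M\subset V^T$ be the subgroup of sections that extend near its center. Let $v\in V^T$ and $k\ge1$. By (N3) the torsion section $\exp(v/km)$ extends. By $(i)$, $\exp(v/k)=\exp(w)$ near the center, with $w$ holomorphic. Then $w-v/k\in V^T$, so $kw\in M$ and $v\in M+kV^T$. The finitely generated group $V^T/M$ is therefore divisible, hence zero.
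\end{proof}

\section{Computing $\MW(\pi^\circ)$ and $\MW(\pi)$}\label{sec:circ}
Let $\MW(\pi^\circ)$ be the group of isotopy classes of smooth sections of $J$. The sequence $0\to V\to\fn\to J\to0$ is exact on sheaves of smooth sections over $B^\circ$, and the middle sheaf is fine. Its boundary map $\delta$ is thus surjective. It is invariant under isotopy, and its kernel consists of the sections $\exp(\xi)$, which are isotopic to zero. As in \cite{FL,Mor2}, we obtain
\[
\delta\colon\MW(\pi^\circ)\xrightarrow{\ \cong\ }H^1(B^\circ,V).
\]

\begin{lemma}\label{lem:bundle}
Let $L$ be a smooth line bundle on $X^\circ$ with $c_1(L)\in H^2(X^\circ)^F$. Give the bundles $L|_{X_b}$ holomorphic structures that depend smoothly on $b$, and let $\nu_L(b)=[L|_{X_b}]\in J_b$. Then $\delta(\nu_L)=\ell(c_1(L))$.
\end{lemma}
\begin{proof}
Our convention is that a Dolbeault class $[\vartheta]$ exponentiates to the trivial bundle with operator $\bar\partial+2\pi i\vartheta$. Choose frames $e_i$ over the preimages of contractible open sets $U_i$, and write $\bar\partial e_i=2\pi i\,\vartheta_ie_i$ along the fibers. The classes $[\vartheta_i]$ are smooth local lifts of $\nu_L$ to $\fn$. If $e_k=g_{ik}e_i$, then $\vartheta_k-\vartheta_i=\bar\partial g_{ik}/(2\pi i\,g_{ik})$. The class of this form is the image of $[g_{ik}]$ in $H^1(X_b,\cO)$, so the two cocycles agree.
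\end{proof}

Call $c\in H^1(B^\circ,V)$ \textit{locally torsion} if its restriction to $H^1(U^\circ,V)$ is torsion for every small polydisk $U$. This condition is locally constant along $\Delta\cap B^*$, so it does not depend on $B^*$.

\begin{proposition}[\textbf{Relation between $\MW(\pi)$ and $\MW(\pi^\circ)$}]\label{prop:restrict}
The map $\delta$ identifies $\MW(\pi)$ with the group of locally torsion classes in $H^1(B^\circ,V)$. If $B$ is a curve, each class has a representative that is a torsion section near every point of $\Delta$.
\end{proposition}
\begin{proof}
Let $\sigma$ be a smooth section of $N$. Near a point of $\Delta\cap B^*$, write $m\sigma=\exp(w)$ using Lemma~\ref{lem:neron}$(i)$. Then $m\delta(\sigma)$ vanishes near that point, so $\delta(\sigma)$ is locally torsion.

\step \label{step:inj}\textit{Injectivity.}
If $\delta(\sigma)=0$, then $\sigma=\exp(\xi)$ over $B^\circ$ for a smooth section $\xi$ of $\fn$. With $m,w$ as above, $m\xi-w$ is a section of $V$, so it extends by Lemma~\ref{lem:neron}$(ii)$. Hence $\xi$ extends smoothly to $B^*$. Since $N$ is Hausdorff, $\sigma=\exp(\xi)$ on all of $B^*$. The sections $\exp(r\xi)$, $0\le r\le1$, form an isotopy to zero.

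\step \textit{Surjectivity.}
Let $c=\delta(\nu)$ be locally torsion. Take a locally finite cover of $B^*$ by small polydisks and contractible open subsets of $B^\circ$, denoted $U_i$, with a partition of unity $\rho_i$. The sequence $0\to V\to V_\Q\to V_\Q/V\to0$ shows that $c|_{U_i^\circ}=\delta(\tau_i)$ for a torsion section $\tau_i$. Thus $\nu=\tau_i+\exp(\xi_i)$ on $U_i^\circ$, with $\xi_i$ smooth.

The differences $\xi_k-\xi_i$ are sections of $V_\Q$, so they extend to $U_i\cap U_k$. Put $\xi=\sum_i\rho_i\xi_i$ on $B^\circ$. On $U_k^\circ$,
\[
\nu-\exp(\xi)=\tau_k+\exp\Big(\sum_i\rho_i(\xi_k-\xi_i)\Big).
\]
By (N3) the right side extends smoothly to $U_k$. So $\nu-\exp(\xi)$ is a smooth section of $N$ with class $c$. For a curve, choose the cover so that each point of $\Delta$ has a neighborhood meeting only one $U_k$. The section then equals $\tau_k$ on that neighborhood.
\end{proof}

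\section{Fibrations over a Disk with One Singular Fiber}\label{sec:disk}
In this section $\pi\colon X\to D$ is a fibration over a disk, $\omega$ is a K\"ahler form on $X$, and $\pi$ is smooth over $D^\circ=D-\{0\}$. The central fiber $X_0=\sum m_iC_i$ is arbitrary. We begin with the local invariant cycle theorem in degree one, and include its short proof.

\begin{lemma}\label{lem:invariant}
Every $T$-invariant class in $H^1(F;\R)$ is the restriction of a class in $H^1(X;\R)$.
\end{lemma}
\begin{proof}
By the Wang sequence, the class is the restriction of some $a\in H^1(X^\circ;\R)$. The image of $a$ in $H^2(X,X^\circ;\R)$ is a real divisor $E=\sum r_iC_i$ whose class in $H^2(X;\R)$ is zero.

Let $q(C_i,C_k)=\int_{C_i}[C_k]\smile[\omega]^{d-1}$. This symmetric form has $X_0$ in its kernel. For $i\ne k$ it is nonnegative, and it is positive when $C_i$ meets $C_k$. Hence
\[
0=q(E,E)=-\sum_{i<k}q(C_i,C_k)\,m_im_k\Big(\frac{r_i}{m_i}-\frac{r_k}{m_k}\Big)^2 .
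\]
Since $X_0$ is connected, $E$ is a multiple of $X_0$. Subtracting a multiple of $\pi^*(d\arg t)$ from $a$ makes $E$ zero and does not change $a|_F$. Then $a$ extends to $X$.
\end{proof}

\begin{proposition}[\textbf{Local extension}]\label{prop:disk}
A class $\gamma\in H^2(X^\circ)^F$ extends to $X$ if and only if it is torsion.
\end{proposition}
\begin{proof}
Torsion classes extend by Lemma~\ref{lem:purity}. Conversely, suppose $\gamma$ extends. Let $Y\simeq X^\circ$ be the preimage of a circle around $0$, and let $\iota\colon F\hookrightarrow Y$ be a fiber. By the Wang sequence, the Gysin map $\iota_!$ identifies $H^1(F)/(T-1)H^1(F)$ with $H^2(Y)^F$. Write $\gamma|_Y=\iota_!u$.

Let $v\in H^1(F;\R)^T$, and extend it to $a\in H^1(X;\R)$ by Lemma~\ref{lem:invariant}. Since $Y$ bounds in $X$, the projection formula gives
\[
0=\int_Y\gamma\smile a\smile[\omega]^{d-1}=\pm\int_Fu\smile v\smile[\omega]^{d-1}.
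\]
The pairing on the right is $T$-invariant, and it is nondegenerate by the hard Lefschetz theorem. So the orthogonal complement of the invariants is $(T-1)H^1(F;\R)$. This space contains $u$, and therefore $\gamma$ is torsion.
\end{proof}

\section{The Smooth Shioda--Tate Isomorphism}\label{sec:main}

\subsection{Lifting Locally Torsion Classes over $\R$}
\begin{lemma}\label{lem:lift}
Let $X$ be compact K\"ahler and let $c\in H^1(B^\circ,V)$ be locally torsion. There is an $\alpha\in H^2(X;\R)^F$ with $\ell(\alpha|_{X^\circ})=c$ in $H^1(B^\circ,V_\R)$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the intersection complex of $V_\R$ on $B$, normalized so that $\mathcal I|_{B^\circ}=V_\R$. The decomposition theorem says that $R\pi_*\R$ is a direct sum of shifted intersection complexes; see \cite{BBD} in the projective case and \cite[Theorem 1]{Sai} in the K\"ahler case. It gives a morphism $\mathcal I[-1]\to R\pi_*\R$ that is the identity on the first cohomology sheaves over $B^\circ$. Thus every class in the image of $H^1(B,\mathcal I)\to H^1(B^\circ,V_\R)$ has the required form.

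Over $B^*$ we have $\mathcal I=j_*V_\R$. The real class $c$ vanishes on each small polydisk, so it comes from $H^1(B^*,j_*V_\R)$. The complement $B-B^*$ has codimension at least two, so the cosupport condition for $\mathcal I$ gives $H^2_{B-B^*}(B,\mathcal I)=0$. Hence $c$ comes from $H^1(B,\mathcal I)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of parts $(i)$ and $(ii)$]
We identify $\MW(\pi)$ with the group of locally torsion classes by Proposition~\ref{prop:restrict}. If $X$ is compact K\"ahler, then $F$ is nonzero in real homology, so $e$ is defined. In that case fix $\theta\in H^{2d}(X)$ of degree $e$ on $F$. Cup product with $\theta$, followed by the Gysin map of $\pi$, defines a morphism $I\colon R\pi_*\Z\to\Z_B$ with $I\circ\pi^*=e$.

\step \textit{Definition of $\Phi$.}
For $\alpha\in H^2(X)^F$, put $\Phi(\alpha)=\ell(\alpha|_{X^\circ})$. For a small polydisk $U$, the inclusion of the punctured base of a slice into $U^\circ$ is a homotopy equivalence. Proposition~\ref{prop:disk}, applied to the slice, shows that $\Phi(\alpha)$ is locally torsion.

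\step \textit{The kernel of $\Phi$ is $\ver(\pi)$.}
By \eqref{eq:leray}, $\Phi(\alpha)=0$ if and only if $\alpha|_{X^\circ}=\pi^*\gamma$ for some $\gamma\in H^2(B^\circ)$. This holds for $\alpha\in\ver(\pi)$.

Conversely, we claim that such a $\gamma$ extends to $B$. For a curve, either $B^\circ=B$ or $H^2(B^\circ)=0$. In the compact K\"ahler case, $e\gamma=I(\alpha)|_{B^\circ}$ extends, and Lemma~\ref{lem:purity} applies. So $\alpha$ differs from a class in $\pi^*H^2(B)$ by a class that vanishes on $X^\circ$. By Lemma~\ref{lem:purity}, the latter is the class of a divisor supported on $\pi^{-1}(\Delta)$.

\step \textit{If $B$ is a curve, $\Phi$ is surjective.}
Let $c$ be locally torsion. Since $H^3(B^\circ)=0$, we can write $c=\ell(\gamma)$ with $\gamma\in H^2(X^\circ)^F$. Over a punctured disk $\ell$ is injective, so $\gamma$ is torsion near each singular fiber. By Proposition~\ref{prop:disk} it extends across each of them. By excision, the obstruction in $H^3(X,X^\circ)$ is the product of these local obstructions. Thus $\gamma$ extends to $X$, which proves $(i)$.

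\step \textit{Definition of $\beta$.}
Let $X$ be compact K\"ahler. On $B^\circ$, put $K=\tau_{\le1}R\pi_*\Z$. Then $H^2(B^\circ,K)=H^2(X^\circ)^F$, and \eqref{eq:leray} comes from the triangle $\Z\to K\to V[-1]$. The morphism $I/e\colon K\to\Q$ restricts to the inclusion $\Z\subset\Q$. Complete it to a morphism from this triangle to the triangle $\Z\to\Q\to\Q/\Z$, with third map $o\colon V[-1]\to\Q/\Z$.

The composite of $eo$ with $K\to V[-1]$ is zero, because $I$ is integral. So $eo$ factors through $\Z[1]$. Since $\mathrm{Hom}(\Z[1],\Q/\Z)=0$, we get $eo=0$. In cohomology we obtain a commutative diagram with exact rows:
\[
\begin{array}{ccccccc}
H^2(B^\circ)&\to&H^2(X^\circ)^F&\xrightarrow{\ \ell\ }&H^1(B^\circ,V)&\to&H^3(B^\circ)\\[2pt]
\|&&\big\downarrow{\scriptstyle I/e}&&\big\downarrow{\scriptstyle o}&&\|\\[2pt]
H^2(B^\circ)&\to&H^2(B^\circ;\Q)&\to&H^2(B^\circ;\Q/\Z)&\to&H^3(B^\circ).
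\end{array}
\]
Let $\beta(c)$ be the class of $o(c)$ modulo the image of $H^2(B;\Q)$. Then $e\beta=0$. Also $\beta\Phi=0$, because $I(\alpha)/e$ is defined on all of $B$ for $\alpha\in H^2(X)^F$.

\step \textit{The kernel of $\beta$ is the image of $\Phi$.}
Let $c$ be locally torsion, and suppose that $o(c)$ is the image of $r\in H^2(B;\Q)$. By the diagram, $c=\ell(\gamma)$ for some $\gamma\in H^2(X^\circ)^F$, and $I(\gamma)/e-r|_{B^\circ}$ comes from $H^2(B^\circ)$. After changing $\gamma$ by a class pulled back from $B^\circ$, we have $I(\gamma)/e=r|_{B^\circ}$.

Choose $\alpha$ as in Lemma~\ref{lem:lift}. With real coefficients, $\gamma-\alpha|_{X^\circ}=\pi^*r'$ for some $r'\in H^2(B^\circ;\R)$. Applying $I/e$ gives $r'=(r-I(\alpha)/e)|_{B^\circ}$. So $r'$ extends to $B$, and $\gamma$ extends to $X$ as a real class. The image of $\gamma$ in the finitely generated group $H^3(X,X^\circ)$ is therefore torsion. It vanishes by Lemma~\ref{lem:purity}. Thus $\gamma$ extends integrally, and $c$ is in the image of $\Phi$.

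Finally, the class of a smooth or meromorphic section has degree $1$ on $F$, so $e=1$ when such a section exists.
\end{proof}

For an elliptic surface with smooth sections $\sigma$ and $\sigma_0$, apply Lemma~\ref{lem:bundle} to the bundle that is $\cO(\sigma(b)-\sigma_0(b))$ on $X_b$. It shows that $\Phi([\sigma]-[\sigma_0])$ is the isotopy class of $\sigma$. So $\Phi^{-1}$ is the isomorphism of \cite{Mor2} in the case treated there.

\begin{proof}[Proof of part $(iii)$]
Let $E=\C/\Z[i]$, and let $B$ be the bielliptic surface obtained from $E\times E$ by the involution $(z_1,z_2)\mapsto(z_1+\frac12,-z_2)$. The coordinate $\operatorname{Im}z_1$ splits off a circle. Thus $B$ is diffeomorphic to $S^1\times Y$, where $Y$ is the mapping torus of $-1$ on $T^2$, and $H_1(Y)\cong\Z\oplus(\Z/2)^2$.

Choose $\chi\in H^1(Y;\Z/2)$ that is nonzero on the torsion subgroup of $H_1(Y)$. Its integral Bockstein $w\in H^2(Y)$ is nonzero. Let $\tilde B\to B$ be the double cover defined by $\chi$, and put
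\[
X=(\tilde B\times E)/(\Z/2),
\]
where $\Z/2$ acts on $E$ by translation by $\frac12$. Then $X$ is a smooth projective threefold, and $X\to B$ is a principal $E$-bundle. Hence $\MW(\pi)=H^1(B)\otimes H^1(E)$.

As a smooth bundle, $X$ is the product of a circle with the circle bundle of Euler class $w$. So some $x\in H^1(E)$ has $d_2x=w$. Let $a$ generate $H^1(S^1)$. By the K\"unneth formula, $d_2(a\otimes x)=\pm a\times w\neq0$. By \eqref{eq:leray}, $a\otimes x$ is not in the image of $\Phi$.
\end{proof}

\section{Sections of Torus Fibrations}\label{sec:torus}
Let $\pi$ be a relatively minimal torus fibration. If some $X_b^\#$ is empty, there are no sections and no section classes. We therefore assume that every $X_b^\#$ is nonempty. A local holomorphic section passes through each point of $X^\#$.

Let $W$ be the local system on $B^\circ$ with stalks $H_1(X_b)$. We view $W_b$ as a lattice in the space of translation-invariant vector fields on $X_b$. Poincar\'e duality identifies $W$ with $R^{2d-1}\pi_*\Z|_{B^\circ}$.

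\subsection{Translations of the Singular Fibers}
\begin{proposition}\label{prop:action}
The holomorphic vector fields $v$ on $X$ with $d\pi(v)=0$ are, locally over $B$, the sections of a vector bundle $\fg$ of rank $d$. Their flows define a holomorphic action $(x,\xi)\mapsto x+\xi$ of $\fg$ on $X$ over $B$, with the following properties.
\begin{enumerate}[$(i)$]
\item For each holomorphic section $s$ over an open set $U$, the map $\exp_s\colon\fg|_U\to X^\#$, $\xi\mapsto s+\xi$, is a local biholomorphism. The orbits of $\fg_b$ in $X_b^\#$ are the connected components.
\item The sheaf $\Lambda=j_*W$ is a sheaf of holomorphic sections of $\fg$. Its stalk $\Lambda_b$ embeds in $\fg_b$ as the stabilizer of any point of $X_b^\#$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $s$ be a holomorphic section over a ball $U$, which we shrink when needed. Let $du$ be the coordinate volume form on $U$, and let $\omega$ be a K\"ahler form on $X_U$. Choose a holomorphic frame of $\ker d\pi$ along $s(U)$. Over $U^\circ$, extend it by translation to holomorphic vector fields $v_1,\dots,v_d$ on $X_{U^\circ}$.

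\step \textit{A volume form.}
Define a holomorphic form $\Omega$ of top degree on $X_{U^\circ}$ by
\begin{equation}\label{eq:volume}
\iota_{v_d}\cdots\iota_{v_1}\Omega=\pi^*du .
\end{equation}
Let $\Theta$ be a nowhere vanishing section of $K_X^k$ on $X_U$. The function $\Omega^k/\Theta$ is constant on the smooth fibers. Its restriction to $s(U^\circ)$ extends to a nowhere vanishing holomorphic function on $s(U)$. Hence $\Omega$ extends to a nowhere vanishing holomorphic form on $X_U$.

\step \label{step:L2}\textit{An extension criterion.}
For $b\in U^\circ$, let $\omega_b$ be the average of $\omega|_{X_b}$ over all translations. It is the flat K\"ahler form in the same cohomology class. Write $|\cdot|_b$ for its norm, and $\avg$ for the mean over $X_b$ with respect to Haar measure. An invariant vector field $v$ on $X_b$ satisfies $\avg|v|_\omega^2=|v|_b^2$.

Now let $v$ be a holomorphic vector field on $X_{U^\circ}$ with $d\pi(v)=0$. It is invariant on each fiber. The measure $|\Omega|^2$ disintegrates over $U^\circ$ into invariant measures on the fibers. Therefore
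\[
\int_{X_{U^\circ}}|v|_\omega^2\,|\Omega|^2\le\sup_{b\in U^\circ}|v|_b^2\cdot\int_{X_U}|\Omega|^2 .
\]
Square-integrable holomorphic functions extend across analytic sets. So if $|v|_b$ is bounded, then $v$ extends holomorphically to $X_U$.

\step \textit{The fields $v_i$ extend.}
Identify a neighborhood of $s(U)$ with $U\times\mathbb B$, where $\mathbb B\subset\C^d$ is a ball, $\pi$ is the projection, and $s(U)=U\times\{0\}$. We may assume that $\omega$ dominates a fixed multiple of the Euclidean form there.

Write $\omega_b=i\sum_k\zeta_k\wedge\bar\zeta_k$ with holomorphic $1$-forms $\zeta_k$ on $X_b$. With a constant $C$ independent of $b$,
\[
\int_{\{b\}\times\mathbb B}\sum_k|\zeta_k|^2\le C\int_{X_b}\omega_b\wedge\omega^{d-1}=C\int_F\omega^d,
\]
where the left side uses the Euclidean metric. By the mean value inequality, the values $\zeta_k(s(b))$ are bounded independently of $b$. So $|v_i|_b$ is bounded, and $v_i$ extends by Step~\ref{step:L2}.

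By continuity, the $v_i$ commute, lie in $\ker d\pi$, and satisfy \eqref{eq:volume} on $X_U$. In particular they are linearly independent at every point of $X_U^\#$. Any holomorphic vector field in $\ker d\pi$ is determined by its values along $s$, so the $v_i$ form a frame of $\fg$. Their flows are complete because $\pi$ is proper, and they preserve $X^\#$. The orbits in $X_b^\#$ are open, hence are the components. This proves $(i)$.

\step \textit{Sections of $W$ extend.}
Let $\lambda=\sum\lambda_iv_i$ be a section of $W$ over the complement of $\Delta$ in an open subset of $U$. The $\lambda_i$ are holomorphic. By Hartogs' theorem it suffices to extend them over a small polydisk $D\times D'$.

Fix a slice over $D\times\{y\}$. The real $1$-forms $\iota_\lambda\omega_b$ represent a flat section of $V_\R$, since both $\lambda$ and $[\omega_b]$ are flat. By Lemma~\ref{lem:invariant}, this section is represented by one closed $1$-form $a$ on the total space of the slice. The average of $a|_{X_b}$ over translations is $\iota_\lambda\omega_b$. For $b$ near the center of the slice, it follows that
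\[
|\lambda|_b^2=\omega_b(\lambda,i\lambda)=\avg a(i\lambda)\le C\avg|\lambda|_\omega\le C|\lambda|_b ,
\]
where $C$ bounds $|a|_\omega$ near the central fiber. So $|\lambda|_b$ is bounded on the slice.

By adjunction, $\Omega$ induces a nowhere vanishing volume form on the slice. Step~\ref{step:L2} applies to it and shows that $\lambda$ extends over the slice. Evaluating along $s$, we see that $\lambda_i(\cdot,y)$ extends over $t=0$. The negative Laurent coefficients of $\lambda_i$ in $t$ are holomorphic in $y$, and they vanish for almost every $y$. So they vanish identically, and $\lambda_i$ extends.

\step \textit{The stabilizers.}
By $(i)$, the set $\exp_s^{-1}(s(U))$ is a closed submanifold of $\fg|_U$ that is \'etale over $U$. Its local sections restrict to sections of $W$ over $B^\circ$. Conversely, each section of $W$ extends by Step 4, and the extension lies in this closed set. So this submanifold is the \'etale space of $j_*W$, which proves $(ii)$.
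\end{proof}

\subsection{Proof of Theorem~\ref{thm:sections}}
\begin{proof}
For a smooth section $\sigma$, we have $[\sigma]|_{X_b}=[\sigma(b)]$. So $[\sigma]$ is a section class, and it depends only on the isotopy class of $\sigma$. Fix a section class $\alpha$. We must show that the smooth sections with $[\sigma]-\alpha\in\nul(\pi)$ form exactly one isotopy class.

\step \textit{The components selected by $\alpha$.}
Each $x\in X_b^\#$ lies on a unique irreducible component $C$ of $X_b$, and $C\cap X^\#$ is connected. The class $[x]$ has degree $1$ on $C$ and degree $0$ on the other components of dimension $d$. Hence $[x]=[x']$ if and only if $x$ and $x'$ lie in the same component of $X_b^\#$. Put
\[
Y=\{x\in X^\#:\ \alpha|_{X_{\pi(x)}}=[x]\},\qquad q=\pi|_Y .
\]
Each $Y_b$ is a single orbit, isomorphic to $\fg_b/\Lambda_b$.

Let $s$ be a local holomorphic section through a point of $Y_b$. The class $[s]-\alpha$ vanishes on $X_b$, hence on $X_U$ for a small neighborhood $U$ of $b$. So $Y|_U=\exp_s(\fg|_U)$, and $Y$ is open in $X$. Every section with $[\sigma]-\alpha\in\nul(\pi)$ takes values in $Y$.

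\step \textit{A torsor over $Y$.}
The fiber product $X\times_BY$ is a complex manifold, and its projection to $Y$ is proper. The diagonal $\{(y,y)\}$ is a closed submanifold of codimension $d$. By the definition of $Y$, the class
\[
\gamma=[\text{diagonal}]-\mathrm{pr}_1^*\alpha\in H^{2d}(X\times_BY)
\]
vanishes on each fiber over $Y$. Its Leray class lies in $H^1(Y,q^{-1}R^{2d-1}\pi_*\Z)$. Restriction to $B^\circ$ defines a map of sheaves
\[
r\colon R^{2d-1}\pi_*\Z\to j_*W=\Lambda .
\]
Let $\tilde Y\to Y$ be the \'etale space of a $q^{-1}\Lambda$-torsor with class $r\ell(\gamma)$.

Let $\sigma$ be a smooth section of $q$. The map $x\mapsto(x,\sigma(\pi(x)))$ is transverse to the diagonal, and it pulls $\gamma$ back to $[\sigma]-\alpha$. So the torsor $\sigma^*\tilde Y$ has class $r\ell([\sigma]-\alpha)\in H^1(B,\Lambda)$. The restriction map $H^1(B,j_*W)\to H^1(B^\circ,W)$ is injective by the Leray sequence of $j$. Therefore
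\begin{equation}\label{eq:lifts}
\sigma\text{ lifts to }\tilde Y\iff[\sigma]-\alpha\in\nul(\pi).
\end{equation}

\step \textit{$\tilde Y_b$ is the universal cover of $Y_b$.}
The map $\tilde Y_b\to Y_b$ is a principal $\Lambda_b$-covering. It is classified by a homomorphism $\kappa_b\colon\pi_1(Y_b)=\Lambda_b\to\Lambda_b$.

For $b\in B^\circ$, this homomorphism is given by the K\"unneth component of the diagonal in $H^{2d-1}(X_b)\otimes H^1(X_b)$, which is Poincar\'e duality up to sign. Thus $\kappa_b=\varepsilon\cdot\mathrm{id}$ for a sign $\varepsilon$ independent of $b$.

For arbitrary $b$, extend an element of $\Lambda_b$ to a section $\lambda\in\Lambda(U)$, and let $s$ be a holomorphic section of $q$ over $U$. Pull $\tilde Y$ back along
\begin{equation}\label{eq:loops}
U\times\R/\Z\to Y,\qquad(b',t)\mapsto s(b')+t\lambda(b').
\end{equation}
The monodromy along $\R/\Z$ is a section of $\Lambda$ over $U$. It equals $\varepsilon\lambda$ over $U^\circ$, hence over $U$. So $\kappa_b$ is an isomorphism for every $b$.

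\step \textit{$\tilde Y\to B$ is an affine bundle modeled on $\fg$.}
Cover $B$ by open sets $U_i$ with holomorphic sections $s_i$ of $q$ such that $s_i^*\tilde Y$ is trivial. For a sheaf pulled back from the base of a vector bundle, restriction to the zero-section is an isomorphism in cohomology. So $\exp_{s_i}^*\tilde Y$ is trivial, and $\exp_{s_i}$ lifts to a local homeomorphism
\[
\varphi_i\colon\fg|_{U_i}\to\tilde Y|_{U_i}.
\]
On each fiber, $\varphi_i$ is a map between universal covers of $Y_b$, by Step 3. Hence $\varphi_i$ is a homeomorphism.

For the same reason, $\varphi_k(\xi)=\varphi_i(\xi+h_{ik})$ on overlaps, for a continuous section $h_{ik}$ of $\fg$. It satisfies $s_k=s_i+h_{ik}$, so it is holomorphic. These charts make $\tilde Y$ a holomorphic affine bundle, and $\tilde Y\to Y$ is a local biholomorphism.

\step \textit{Conclusion.}
The smooth sections of an affine bundle form a nonempty convex set. By \eqref{eq:lifts}, their images in $X$ are exactly the sections with $[\sigma]-\alpha\in\nul(\pi)$. So such sections exist, and any two of them are isotopic.

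\step \textit{The case $d=1$.}
We show that $r\colon R^1\pi_*\Z\to\Lambda$ is an isomorphism. Let $U$ be a ball with a section $s$. The group $H_1(X_{U^\circ})$ surjects onto $H_1(X_U)$. It is generated by loops in one smooth fiber and loops in $s(U^\circ)$, and the latter bound in $s(U)$. So a class in $H^1(X_U)$ that vanishes on a smooth fiber is zero, and $r$ is injective.

For $\lambda\in\Lambda(U)$, the map \eqref{eq:loops} is proper as a map to $X_U$. It defines a class in $H^1(X_U)$ whose image under $r$ is $\pm\lambda$. So $r$ is surjective.

It follows that $H^1(B,R^1\pi_*\Z)\to H^1(B^\circ,R^1\pi_*\Z)$ is injective. Thus $\nul(\pi)$ is the kernel of the Leray class of $\pi$ over all of $B$, which is $\pi^*H^2(B)$.
\end{proof}

\begin{remark}\label{rem:twist}
For $t\in\C$, reglue the manifolds $X_{U_i}$ by the maps $x\mapsto x+th_{ik}$. This gives a holomorphic family that starts at $\pi$. At $t=1$ the sections $s_i$ glue to a holomorphic section. The cocycle $h_{ik}$ is a smooth coboundary, so all members of the family are diffeomorphic over $B$. When Koll\'ar's construction applies, the member at $t=1$ is the twist that he attaches to $\alpha$ \cite[\S5 and Example 15]{Kol2}. He asks whether that twist is homeomorphic and deformation equivalent to $X\to B$ \cite[Question 13]{Kol2}. Both answers are therefore positive for section classes on relatively minimal fibrations of manifolds.
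\end{remark}

\begin{ex}[\textbf{Minimality is needed}]\label{ex:blowup}
Let $E$ be an elliptic curve, and let $X\to\p^1$ be the blow-up of $\p^1\times E$ at $(0,0)$ and $(\infty,0)$. For $\lambda\in\pi_1(E)$, choose a smooth map $\p^1\to E$ that is zero near $0$ and $\infty$, and that sends a fixed arc from $0$ to $\infty$ to the loop $\lambda$. Its graph lifts to a smooth section $\sigma_\lambda$ of $X$.

The $\sigma_\lambda$ are all homologous: their graphs are homotopic in $\p^1\times E$, and each meets both exceptional curves once. An isotopy of sections stays in $X^\#$, so its values at $0$ and $\infty$ remain on the exceptional curves. It therefore preserves $\lambda$. Hence no two of the $\sigma_\lambda$ are isotopic.
\end{ex}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
The map $\pi$ is flat, since it is an equidimensional map of manifolds. The cycle $\sum m_CC$ of any fiber $X_b$ is homologous to $F$, and a class in $H^{2d}(X_b)$ is determined by its degrees on the components $C$.

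A class as in the statement therefore has degree $1$ on one component $C$, with $m_C=1$, and degree $0$ on the others. By flatness, a general point $x$ of $C$ lies in $X^\#$. The class restricts to $[x]$, so it is a section class, and Theorem~\ref{thm:sections} gives a section. Conversely, the class of a section satisfies the conditions. If $X_b$ is irreducible, then positivity on its one component follows from positivity on $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hol}]
Let $\MWH(\pi)$ be the group of rational sections. They are regular over $B^\circ$, because $J$ is an abelian scheme over a smooth base. The obstruction to representing a rational section by a line bundle on the generic fiber lies in the Brauer group of $\C(B)$, which is torsion. So each rational section $\nu$ has a positive multiple $\nu_L$, with $L$ an algebraic line bundle on $X$. By Lemma~\ref{lem:bundle}, $\delta(\nu)$ is locally torsion. This defines the map $\MWH(\pi)\to\MW(\pi)$.

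By Theorem~\ref{thm:main}$(ii)$, $\MW(\pi)\otimes\Q$ is the polarizable Hodge structure $H=(H^2(X)^F/\ver(\pi))\otimes\Q$ of weight two. Hodge classes in $H$ lift to Hodge classes on $X$, by semisimplicity. By the Lefschetz $(1,1)$-theorem and the preceding paragraph, the image of $\MWH(\pi)\otimes\Q$ is exactly the space of Hodge classes. This is all of $H$ if and only if $H^{2,0}=0$, which is the stated condition on $2$-forms.

It remains to show that the image of $\MWH(\pi)$ is saturated. Suppose that $k\delta(\sigma)=\delta(\nu)$, with $k\ge1$, $\sigma$ smooth and $\nu$ rational. Then $k\sigma-\nu=\exp(\xi)$ over $B^\circ$. The section $\sigma'=\sigma-\exp(\xi/k)$ has the same class as $\sigma$ and satisfies $k\sigma'=\nu$. It is a continuous section of the finite \'etale cover $[k]^{-1}(\nu)\to B^\circ$, so it is algebraic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
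The translation group of a smooth fiber is $J_b$. So $f\in\trans(\pi)$ determines, and is determined by, a smooth section $\nu_f$ of $J$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:restrict}, it suffices to show that $f\mapsto\delta(\nu_f)$ identifies $\pi_0(\trans(\pi))$ with the group of locally torsion classes.

Let $D$ be a small disk around a point of $\Delta$ whose fiber has multiplicity $m\ge1$. Let $p\colon\tilde D\to D$ be the cyclic cover of degree $m$ branched at that point, and let $\tilde X$ be the normalization of $X_D\times_D\tilde D$. Then $\tilde X\to X_D$ is an unramified cover, and $\tilde X\to\tilde D$ is relatively minimal with no multiple fiber \cite[\S\S III.9, V.7]{BHPV}. After we shrink $D$ and choose a holomorphic section, $\tilde X^\#$ is a N\'eron model of $p^*J$. It acts holomorphically on $\tilde X$; see \cite[Lemma 3.1]{Mor1} and its proof.

A fiberwise translation of $X_D$ lifts to $\tilde X$ away from the central fiber. The lift extends over that fiber, because the cover is unramified and the fiber has real codimension two. Conversely, translation by a pulled-back section commutes with the deck group, so it descends. Thus a section $\nu$ of $J$ comes from a diffeomorphism of $X_D$ if and only if $p^*\nu$ extends to a smooth section of $\tilde X^\#$. The same holds in smooth families.

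It follows that $p^*\delta(\nu_f)$ is torsion, and by transfer $\delta(\nu_f)$ is locally torsion. If $\delta(\nu_f)=0$, write $\nu_f=\exp(\xi)$. Step~\ref{step:inj} of Proposition~\ref{prop:restrict}, applied to $\tilde X^\#$, shows that $p^*\xi$ extends smoothly. So the translations by $\exp(r\xi)$ form an isotopy from the identity to $f$ in $\trans(\pi)$. Finally, every locally torsion class has a representative that is a torsion section near $\Delta$. Its pullback extends by (N3), so it comes from $\trans(\pi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nielsen}]
By the proof of Proposition~\ref{prop:restrict}, the sections isotopic to zero are the sections $\exp(\xi)$ with $\xi$ a smooth section of $\fn$. They form a divisible abelian group. Hence the surjection from the group of smooth sections onto $\MW(\pi)$ splits.

A smooth section of finite order is a locally constant section of $V_\Q/V$ over $B^\circ$. It is holomorphic there, and therefore holomorphic on $B^*$ by the Riemann extension theorem. The same argument applies to $\trans(\pi)$, whose identity component is divisible by the preceding proof.
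\end{proof}

\end{document}
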